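# ORDER PARAMETERS FOR $BC_N$ CALOGERO-MOSER SYSTEMS AND THE PAINLEVÉ VI TAU FUNCTION

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The characteristic polynomial of the Lax matrix of the elliptic $BC_N$ Calogero-Moser (Inozemtsev) system is evaluated in closed form, for all $N$ and all five couplings. It is obtained by applying a monic polynomial $H$ of degree $N$, as a differential operator, to the tau function of Painlevé VI. The coefficients of $H$ are explicit conservation laws, and its zeroes give the classical order parameters. The formula of D'Hoker and Phong for $SU(N)$ is the leading term at large momenta. The proof rests on a Ward identity for free fermion determinants.

## I. INTRODUCTION

The spectral curves of the elliptic Calogero-Moser system of type $A$ are governed by a single polynomial. Take the torus with periods $1,\tau$, and set

$$
\theta(z)=\vartheta_1(z|\tau),\quad \rho=\frac{\theta'}{\theta},\quad \wp^{(0)}=-\rho'=\wp+2\eta_1,\quad
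\Phi(x)=\frac{\theta(z-x)\,\theta'(0)}{\theta(z)\,\theta(x)} .
$$

Up to a diagonal conjugation, Krichever's Lax matrix [1] is $L^A_{\alpha\beta}=p_\alpha\delta_{\alpha\beta}-m(1-\delta_{\alpha\beta})\Phi(x_\alpha-x_\beta)$. D'Hoker and Phong [2,3] proved that

$$
\det(\lambda-L^A(z))=\frac{H^A(k-m\partial_z)\,\theta(z)}{\theta(z)}\bigg|_{k=\lambda+m\rho(z)}, \tag{1.1}
$$

$$
H^A(k)=\sum_{\mathcal P}\ \prod_{\{\alpha,\beta\}\in\mathcal P}m^2\wp^{(0)}(x_\alpha-x_\beta)\prod_{\alpha\ \mathrm{unpaired}}(k-p_\alpha). \tag{1.2}
$$

Here $\mathcal P$ runs over all collections of disjoint pairs of indices. The zeroes of $H^A$ are the order parameters of the $SU(N)$ gauge theory with adjoint matter, and (1.2) is the main theorem of [3]. That paper raises the problem of finding such a parametrization for other Lie algebras.

We solve this problem for the Inozemtsev system [4]

$$
\mathcal H=\sum_{i=1}^N\big(p_i^2-u(x_i)\big)-2m^2\sum_{i<j}\big(\wp(x_i-x_j)+\wp(x_i+x_j)\big),\qquad
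u(x)=\sum_{a=0}^3g_a^2\,\wp(x+\omega_a), \tag{1.3}
$$

where $(\omega_0,\dots,\omega_3)=(0,\frac12,\frac{1+\tau}2,\frac\tau2)$. The Hamiltonians of types $B_N$, $C_N$ and $D_N$, twisted or not, are special cases of (1.3). The main new feature is that $\theta$ has to be replaced by a Painlevé VI tau function.

The statement involves a Lax matrix, a sequence of universal polynomials $Q_n$, and the polynomial $H$.

*The Lax matrix.* Let $\theta_a=\vartheta_{a+1}$. Introduce dual couplings $\mu_a=\frac12\sum_b\epsilon_{ab}g_b$, where $\epsilon_{ab}=1$ if $a=0$, $b=0$ or $a=b$, and $\epsilon_{ab}=-1$ otherwise. Put

$$
v(x)=\sum_{a=0}^3\mu_a\frac{\theta_a(z-2x)\,\theta'(0)}{\theta_a(z)\,\theta(2x)},\qquad
u^\vee(z)=\sum_{a=0}^3\mu_a^2\,\wp(z+\omega_a).
$$

Let the indices $\alpha,\beta$ run over $\pm1,\dots,\pm N$, with $x_{-i}=-x_i$ and $p_{-i}=-p_i$. Takasaki's Lax matrix [5], in the form of [6,7] with the signs of the couplings reversed, is

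$$
L_{\alpha\alpha}=p_\alpha,\qquad L_{\alpha,-\alpha}=-v(x_\alpha),\qquad L_{\alpha\beta}=-m\Phi(x_\alpha-x_\beta)\quad(\beta\ne\pm\alpha). \tag{1.4}
$$

*The polynomials $Q_n$.* Let $\tilde v$ and $\tilde u$ denote $v$ and $u^\vee$ with $\mu_0$ replaced by $\mu_0-m$. The equations

$$
4\pi i m\frac{dz}{d\tau}=-2k,\qquad 4\pi i m\frac{dk}{d\tau}=-\tilde u'(z) \tag{1.5}
$$

are the elliptic form of Painlevé VI [8]. Use $\lambda=k-m\rho(z)$ as a coordinate in place of $k$. By the heat equation $4\pi i\,\partial_\tau\theta=\theta''$, the derivative $X=4\pi im\,d/d\tau$ along (1.5) becomes

$$
X=m\nabla-2\lambda\,\partial_z+\big(2m\mu_0\wp'(z)-2m\lambda\wp^{(0)}(z)-{u^\vee}'(z)\big)\partial_\lambda,\qquad
\nabla=4\pi i\,\partial_\tau-2\rho\,\partial_z .
$$

Define

$$
Q_0=1,\qquad Q_1=\lambda^2-u^\vee(z)-2m^2\eta_1,\qquad Q_{n+1}=Q_1Q_n+m\,XQ_n . \tag{1.6}
$$

Since $\nabla$ preserves ellipticity, $Q_n$ is a monic polynomial of degree $2n$ in $\lambda$ with coefficients elliptic in $z$. It does not depend on $N$. For $m\neq0$, attach to each solution of (1.5) a function $\Theta(\tau)$ by $4\pi im^2\,d\log\Theta/d\tau=Q_1$. Then

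$$
Q_n=\Theta^{-1}\Big(4\pi im^2\frac{d}{d\tau}\Big)^n\Theta . \tag{1.7}
$$

We shall see that $\Theta$ is the Jimbo-Miwa-Ueno tau function [9], up to a factor which depends only on $\tau$ and the couplings.

*The polynomial $H$.* For $I\subset\{1,\dots,N\}$, consider (1.2) for the $2|I|$ particles $(x_\alpha,p_\alpha)$ with $\pm\alpha\in I$. It is even in $k$, and we write it as $H^0_I(k^2)$. Next, with $e_a=\wp(\omega_a)$ and $d_a=g_a^2-m^2/4$, set

$$
\gamma(x,x')=\frac14\sum_{a,b=1}^3c_{ab}\,\frac{\wp'(x)\,\wp'(x')}{(\wp(x)-e_a)(\wp(x')-e_b)},\qquad
c_{aa}=d_a,\quad c_{ab}=\frac{d_0+d_c-2d_a-2d_b}{6},
$$

where $\{a,b,c\}=\{1,2,3\}$ in the last formula. A *chain* is a nonempty sequence $(i_1,\dots,i_r)$ of distinct indices. Its weight is

$$
\gamma(x_{i_1},x_{i_r})\prod_{s=1}^{r-1}m^2\big[\wp(x_{i_s}-x_{i_{s+1}})-\wp(x_{i_s}+x_{i_{s+1}})\big]. \tag{1.8}
$$

For $r\ge2$, a chain and its reverse are counted separately. Let $C_S$ be the sum, over all partitions of $S$ into an unordered collection of chains, of the product of their weights, with $C_\emptyset=1$. Writing $S^*$ for the complement of $S$, define

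$$
H(E)=\sum_{S\subset\{1,\dots,N\}}C_S\,H^0_{S^*}(E)=\sum_{n=0}^NH_n(x,p)\,E^n . \tag{1.9}
$$

**Main Theorem.** *For every $N$ and all complex couplings $m,g_0,\dots,g_3$,*

$$
\det(\lambda-L(z))=\sum_{n=0}^NH_n(x,p)\,Q_n(\lambda,z). \tag{1.10}
$$

*Equivalently, for $m\ne0$,*

$$
\det(\lambda-L(z))=\frac{1}{\Theta}\,H\Big(4\pi im^2\frac{d}{d\tau}\Big)\,\Theta . \tag{1.11}
$$

*Here the derivatives act on $\Theta$ alone, and $\Theta$ belongs to the solution of (1.5) which passes through $(z,\ k=\lambda+m\rho(z))$ at the given value of $\tau$.*

**Corollary.** *(a) The functions $H_0,\dots,H_{N-1}$ are independent conserved quantities of (1.3) in involution. Every monic polynomial $H$ of degree $N$ occurs.*

*(b) Write $H(E)=\prod_i(E-\kappa-k_i^2)$, with $\kappa=\frac{\pi^2}3\sum_{a=0}^3d_a$, and assume that the $2N$ numbers $\pm k_i$ are distinct. Let $\tau\to i\infty$ with the $k_i$ fixed. Then the periods of $\lambda\,dz$ over the lifts of the cycle $\mathrm{Im}\,z=\frac14\mathrm{Im}\,\tau$ to the spectral curve are $\pm k_i+O(e^{i\pi\tau})$. Thus the $k_i$ are the classical order parameters.*

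Formula (1.2) is contained in (1.9). Replace each $p_i$, $i>0$, by $p_i+P$, and let $P\to\infty$. The terms of highest order have no chains and leave all negative indices unpaired. Hence $H((k+P)^2)=(2P)^N\big(H^A(k)+O(P^{-1})\big)$, where $H^A$ is the polynomial for $N$ arbitrary particles. Our proof uses (1.1-1.2) as an input at one value of the couplings.

The closest earlier work is that of Argyres, Chalykh and Lü [7]. They identify (1.3) as the integrable system of the $USp(2N)$ gauge theory with one antisymmetric and four fundamental hypermultiplets. They describe the spectral curves near the half-periods for all $N$, and compute them for $N=1,2$. For comparison, (1.6) gives

$$
Q_2=Q_1^2-4m^2\big(\lambda^2\wp^{(0)}(z)-\mu_0\lambda\wp'(z)\big)-m^2\nabla\big(u^\vee+2m^2\eta_1\big).
$$

This agrees with their $N=2$ curve modulo $Q_0$ and $Q_1$. We know of no earlier evaluation of the determinant for general $N$. Explicit commuting integrals for (1.3) have long been known from the work of Ochiai, Oshima and Sekiguchi [10,11]. What (1.10) adds is the spectral curve itself, together with the integrals which are its coefficients.

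Several of our tools come from elsewhere. The $2\times2$ linear problem for (1.5) is due to Zotov [12], and the passage between rank two connections on the torus and on the sphere is studied by Loray [13]. The relation of tau functions to free fermions and to the $c=1$ Virasoro algebra is developed in [14,15], and loop equations for determinants of fermion kernels in [16]. Sums over chains which solve Virasoro Ward identities appear in [17]. The identities of this kind that we need are proved below. The exceptional Lie algebras are not treated here.

## II. MAIN IDENTITIES AND PROOF OF THE THEOREM

Both sides of (1.10) are polynomials in the couplings and meromorphic in the other variables. We may therefore assume that $m\neq0$, that $g_a\notin m\mathbf Z$ for all $a$, and that the other variables are generic. The argument has five steps. Two computations, stated in (II) and (III), are carried out in Section III.

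We use the following standard identities (see [1,7,12]):

$$
\Phi(x)\Phi'(x')-\Phi'(x)\Phi(x')=\big(\wp(x)-\wp(x')\big)\Phi(x+x'), \tag{2.1}
$$

$$
v(x)v(-x)=u^\vee(z)-u(x),\qquad 4\pi i\,\partial_\tau v=-\partial_x\partial_zv. \tag{2.2}
$$

The functions $\Phi$ and $v$ have period $1$ in $x$. Under $x\to x+\tau$ they are multiplied by $e^{2\pi iz}$ and $e^{4\pi iz}$ respectively. We write $\sigma_1,\sigma_3$ for the Pauli matrices.

**(I)** We first move the determinant from the torus to the sphere. Let $y=\wp(x)$, $w=\wp'(x)$, and

$$
U(x)=\begin{pmatrix}\Phi(x)&\Phi'(x)\\ \Phi(-x)&\Phi'(-x)\end{pmatrix},\qquad
V(x)=\begin{pmatrix}\lambda&-v(x)\\ v(-x)&-\lambda\end{pmatrix},\qquad
\mathcal A=\frac1w\,U^{-1}VU .
$$

Letting $x'\to-x$ in (2.1) gives $\det U=w$. Applying (2.1) to each entry then gives

$$
\begin{pmatrix}\Phi(x-x')&\Phi(x+x')\\ \Phi(-x-x')&\Phi(x'-x)\end{pmatrix}\sigma_3=\frac{w'}{y-y'}\,U(x)U(x')^{-1}, \tag{2.3}
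$$

where $y'=\wp(x')$ and $w'=\wp'(x')$.

The traceless matrix $\mathcal A$ is elliptic in $x$. It is also even, because $U(-x)=\sigma_1U(x)$ and $V(-x)=-\sigma_1V(x)\sigma_1$. Hence it is a rational function of $y$.

Near $\omega_a$, $a\ne0$, it is $O((x-\omega_a)^{-3})$, so by evenness it has at most a simple pole at $y=e_a$. Near $x=0$, the matrix $U\,\mathrm{diag}(x,x^2)$ is holomorphic and invertible. Thus $\mathcal A=O(x)$, and by evenness $\mathcal A=O(1/y)$. There are no other poles. Together with (2.2), this shows that

$$
\mathcal A(y)=\sum_{a=1}^3\frac{A_a}{y-e_a},\qquad \frac12\mathrm{tr}\,\mathcal A^2=\frac{Q_1+2m^2\eta_1+u(x)}{w^2}. \tag{2.4}
$$

From the double poles, $\frac12\mathrm{tr}A_a^2=g_a^2/4$ and $\frac12\mathrm{tr}(A_1+A_2+A_3)^2=g_0^2/4$.

Let $L_I$ be the Lax matrix of the particles in $I$. Put $\xi_i=p_i/w_i$, and define a matrix $M_I$ of $2\times2$ blocks by

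$$
(M_I)_{ii}=\mathcal A(y_i)-\xi_i,\qquad (M_I)_{ij}=\frac{m}{y_i-y_j}\quad(i\ne j),\qquad i,j\in I. \tag{2.5}
$$

Group the indices $i,-i$ of $\lambda-L_I$ together, and multiply each block by $\sigma_3$ on the right. The diagonal blocks become $V(x_i)-p_i$. By (2.3), every block equals $U(x_i)(M_I)_{ij}\,w_jU(x_j)^{-1}$. Therefore

$$
\det(\lambda-L_I)=(-1)^{|I|}\prod_{i\in I}w_i^2\ \det M_I . \tag{2.6}
$$

**(II)** Regard the $e_a$ as independent variables, and let $\mathcal A$ evolve from the value (2.4) by the Schlesinger equations

$$
m\,\partial_{e_a}\mathcal A(y)=\frac{mA_a}{(y-e_a)^2}+\Big[\frac{A_a}{y-e_a},\,\mathcal A(y)\Big]. \tag{2.7}
$$

These equations are integrable and preserve the conjugacy classes of the residues, including the one at infinity. Their tau function $T(e_1,e_2,e_3)$ is defined by $m^2\partial_{e_a}\log T=\mathrm{Res}_{y=e_a}\frac12\mathrm{tr}\mathcal A^2$ [9]. Expanding $\mathrm{tr}\mathcal A^2$ at $y=\infty$ shows that $T$ is translation invariant and homogeneous of degree

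$$
\deg T=\frac{g_0^2-g_1^2-g_2^2-g_3^2}{4m^2}. \tag{2.8}
$$

In Section III we prove the following statement.

*On the curve $e_a=e_a(\tau)$, this solution of (2.7) is conjugate, by a matrix independent of $y$, to the matrix (2.4) evaluated along the solution of (1.5).*

The classical formula

$$
4\pi i\frac{de_a}{d\tau}=\frac43(e_a-e_b)(e_a-e_c)-8\eta_1e_a-\frac23(e_1^2+e_2^2+e_3^2)
$$

gives $\sum_a4\pi i\,(de_a/d\tau)\,\mathrm{Res}_{y=e_a}w^{-2}=1$. In view of (2.4),

$$
4\pi im^2\frac{d}{d\tau}\log T=Q_1+(\text{a function of }\tau\text{ and the couplings}). \tag{2.9}
$$

This identifies $\Theta$ with $T$ as announced.

The ratio $(e_3-e_2)/(e_1-e_2)$ is a local coordinate for $\tau$. So a function of $\tau$ extends locally, in a unique way, to a translation invariant function of the $e_a$ of any prescribed degree.

**(III)** The next identity describes the effect of adding a particle. Let $0$ be a new index, and set

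$$
r_i=\frac1{y_0-y_i},\qquad \Lambda=\sum_{i\in I}r_i^2\,\partial_{\xi_i},\qquad
\mathcal V=\sum_{a}\frac{\partial_{e_a}}{y_0-e_a}+\sum_{i\in I}r_i\,\partial_{y_i}.
$$

Then

$$
T\det M_{I\cup\{0\}}=\mathcal W\,\big(T\det M_I\big), \tag{2.10}
$$

$$
\mathcal W=\xi_0^2+m^2\xi_0\Lambda+\frac{m^4}2\Lambda^2-\sum_{a=1}^3\frac{g_a^2/4}{(y_0-e_a)^2}-m^2\Big[\mathcal V+\sum_{i\in I}r_i^2\,(2-\xi_i\partial_{\xi_i})\Big].
$$

The proof is in Section III.

Adding the indices of $I$ one at a time, in increasing order, we obtain

$$
T\det M_I=\mathcal W_I\,T . \tag{2.11}
$$

On functions of the $e_a$ alone, $\mathcal W_I$ is a linear differential operator of order at most $|I|$. Its coefficients do not depend on the solution of (2.7). We write $\mathcal W^0_I$ for this operator at the couplings $g_a=m/2$.

**(IV)** We now reduce $\mathcal W_I$ to $\mathcal W_I^0$. Put

$$
\Gamma(y,y')=\frac14\sum_{a,b=1}^3\frac{c_{ab}}{(y-e_a)(y'-e_b)},\qquad
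Z=\prod_{a<b}(e_a-e_b)^{c_{ab}/2m^2}.
$$

Define $\hat C_S$ in the same way as $C_S$, but with the chain weight $\Gamma(y_{i_1},y_{i_r})\prod_s m^2(y_{i_s}-y_{i_{s+1}})^{-2}$. Since $\wp(x-x')-\wp(x+x')=ww'/(y-y')^2$, we have

$$
C_S=\hat C_S\prod_{i\in S}w_i^2 . \tag{2.12}
$$

The relation $r_i-r_j=(y_i-y_j)r_ir_j$, and its analogues with $e_a$ in place of $y_j$, give

$$
\Big(m^2\mathcal V+\sum_{a=1}^3\frac{d_a/4}{(y_0-e_a)^2}\Big)Z=\Gamma(y_0,y_0)\,Z, \tag{2.13}
$$

$$
(\mathcal V+r_i^2)\frac1{y_i-e_a}=\frac{r_i^2}{y_0-e_a},\qquad
(\mathcal V+r_i^2+r_j^2)\frac1{(y_i-y_j)^2}=r_i^2r_j^2 . \tag{2.14}
$$

In a chain weight, each index occurs in exactly two places, either in a link $(y_i-y_j)^{-2}$ or as an argument of $\Gamma$. We can therefore distribute the operator $\mathcal V+2\sum_{i\in S}r_i^2$ over the factors by the Leibniz rule.

Identity (2.13) creates the new chain $(0)$. The first identity in (2.14) attaches $0$ at either end of a chain, and the second inserts $0$ between two consecutive indices. Each partition of $S\cup\{0\}$ into chains arises exactly once, so

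$$
Z\hat C_{S\cup\{0\}}=\Big[\sum_{a=1}^3\frac{d_a/4}{(y_0-e_a)^2}+m^2\Big(\mathcal V+2\sum_{i\in S}r_i^2\Big)\Big]Z\hat C_S . \tag{2.15}
$$

We claim that, for every function $\varphi$ of the $e_a$,

$$
\mathcal W_I(Z\varphi)=\sum_{S\subset I}(-1)^{|S|}\,Z\hat C_S\ \mathcal W^0_{I\setminus S}\,\varphi . \tag{2.16}
$$

This is clear for $I=\emptyset$. For the inductive step, apply $\mathcal W$ to the term indexed by $S$. The $\xi$-derivatives act only on the last factor, the operator $\mathcal V$ is a derivation, and $g_a^2=m^2/4+d_a$. By (2.15), the result is

$$
(-1)^{|S|}\Big(Z\hat C_S\,\mathcal W^0_{(I\setminus S)\cup\{0\}}\varphi-Z\hat C_{S\cup\{0\}}\,\mathcal W^0_{I\setminus S}\varphi\Big).
$$

Summing over $S$ gives (2.16) for $I\cup\{0\}$.

**(V)** It remains to identify $\mathcal W^0_I$ and to combine the preceding steps. Take first $g_a=m/2$, that is, $\mu=(m,0,0,0)$. Then $v(x)=m\Phi(2x)$, so $L_I$ is the matrix $L^A$ of the $2|I|$ particles $(\pm x_i,\pm p_i)$. Moreover $\tilde u=0$, so $k$ is constant along (1.5).

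For any solution $F(z,\tau)$ of the heat equation we have, along (1.5),

$$
4\pi im^2\frac d{d\tau}\Big(e^{k^2\tau/4\pi im^2}F\Big)=e^{k^2\tau/4\pi im^2}\,(k-m\partial_z)^2F,
$$

and $(k-m\partial_z)^2F$ again solves the heat equation. Since $(k-m\partial_z)^2\theta/\theta=\lambda^2-m^2\wp^{(0)}(z)=Q_1$, it follows that

$$
\Theta=e^{k^2\tau/4\pi im^2}\,\theta(z|\tau),\qquad Q_n=\frac{(k-m\partial_z)^{2n}\theta}{\theta}.
$$

At these couplings, (1.1-1.2) therefore states that

$$
\det(\lambda-L_I)=\Theta^{-1}H^0_I\Big(4\pi im^2\frac d{d\tau}\Big)\Theta . \tag{2.17}
$$

By (2.9), we may normalize $T=Z_0\Theta$, where $Z_0(\tau)$ is the same for all solutions. Extend $Z_0$ to a function of the $e_a$ of degree $-1/8$, which is the value of (2.8) here. Extend other functions $f(\tau)$ with degree $0$. By (III) and the chain rule, on the curve $e_a=e_a(\tau)$,

$$
(-1)^{|I|}\prod_{i\in I}w_i^2\ \mathcal W^0_I(Z_0f)=Z_0\sum_{n=0}^{|I|}b_n\Big(4\pi im^2\frac d{d\tau}\Big)^nf, \tag{2.18}
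$$

with coefficients $b_n(x,p,\tau)$ independent of $f$.

Taking $f=\Theta$ and using (2.6) and (2.11), we find $\det(\lambda-L_I)=\sum b_nQ_n$ for all $(\lambda,z)$. The $Q_n$ have distinct degrees in $\lambda$. Comparison with (2.17) thus shows that the $b_n$ are the coefficients of $H_I^0$. This determines (2.18) for *every* $f$.

Now let the couplings be general, and put $f=T/(ZZ_0)$. The degree of $Z$ is

$$
\sum_{a<b}\frac{c_{ab}}{2m^2}=\frac{d_0-d_1-d_2-d_3}{4m^2}.
$$

By (2.8), $f$ has degree $0$, so it is a function of $\tau$. Combining (2.6), (2.11), (2.12), (2.16) and (2.18), we obtain along the solution of (1.5)

$$
\det(\lambda-L)=\frac1f\sum_SC_S\,H^0_{S^*}\Big(4\pi im^2\frac d{d\tau}\Big)f=\frac1f\,H\Big(4\pi im^2\frac d{d\tau}\Big)f . \tag{2.19}
$$

The function $f$ does not depend on $N$, so we can identify it from the case $N=1$. Let $f_a=w/(2(y-e_a))$. Then $f_af_b=\wp(x)-e_c$, and the addition theorem gives $f_a^2=\wp(x+\omega_a)+\wp(x)+e_a$. Hence

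$$
\gamma(x,x)=\sum_{a=0}^3d_a\,\wp(x+\omega_a).
$$

Since $4\wp(2x)=\sum_a\wp(x+\omega_a)$, for $N=1$ we get

$$
H(E)=E-p^2+m^2\wp^{(0)}(2x)+\gamma(x,x)=E-p^2+u(x)+2m^2\eta_1 .
$$

On the other hand, (2.2) gives $\det(\lambda-L)=Q_1-p^2+u(x)+2m^2\eta_1$. So (2.19) forces $4\pi im^2\,d\log f/d\tau=Q_1$, and $f$ is a constant multiple of $\Theta$. Thus (2.19) is (1.11), and (1.10) follows from (1.7). This proves the Main Theorem.

*Proof of the Corollary.* (a) The coefficients of $\det(\lambda-L(z))$ are polynomials in the commuting Hamiltonians of (1.3); see [6] and [7, §2.2]. Since the $Q_n$ are linearly independent, (1.10) shows that the same is true of the $H_n$.

By (1.9), the part of $H_{N-n}$ of highest degree in $p$ is $(-1)^n$ times the $n$-th elementary symmetric function of the $p_i^2$. These forms vanish simultaneously only at $p=0$. For fixed $x$, the map $p\mapsto(H_0,\dots,H_{N-1})$ is therefore finite, and hence onto $\mathbf C^N$. This gives both the independence and the last assertion.

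(b) Put $s=e^{2\pi iz}$ and $s'=e^{i\pi\tau-2\pi iz}$. Both tend to $0$ on the given cycle. The functions $\rho(z)$, $\wp(z+\omega_a)$ and $\eta_1$ are holomorphic near $s=s'=0$, where they take the values $-i\pi$, $-\pi^2/3$ and $\pi^2/6$. The operators $\partial_z$ and $\partial_\tau$ are linear combinations of $s\partial_s$ and $s'\partial_{s'}$.

It follows that $XQ_n$ vanishes at $s=s'=0$. As $\sum\mu_a^2=\sum g_a^2$, we get $Q_n=(\lambda^2+\kappa)^n$ there, and (1.10) reduces to $\prod_i(\lambda^2-k_i^2)$. The $2N$ sheets of the curve are thus convergent power series in $s,s'$ with constant terms $\pm k_i$. Integration over $z\to z+1$ retains only the powers of $ss'=e^{i\pi\tau}$. This proves (b).

## III. THE DETERMINANTS $\det M_I$ AND FREE FERMIONS

We now supply the two proofs left open in Section II.

*The Ward Identity*

Formally, $\det M_I$ is a correlation function of quartic operators in a theory of two free fermions with the monodromy of $\mathcal A$. In that language, (2.10) combines the Ward identities for the $U(1)$ current and the stress tensor. The following proof is purely algebraic, and is valid for any number of poles $e_a$.

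Write $M=M_I$ and $G=M^{-1}$. Let $R$ be the block diagonal matrix with scalar blocks $r_i$. Let $\mathbf A$ be the block diagonal matrix with all diagonal blocks equal to $\mathcal A(y_0)$. Let $J$ be the matrix all of whose blocks are the $2\times2$ identity. We use $\mathrm{Tr}$ for the full trace and $\mathrm{tr}$ for the $2\times2$ trace.

Schur's formula gives

$$
\frac{\det M_{I\cup\{0\}}}{\det M}=\det\big(\mathcal A(y_0)+m^2Y-\xi_0\big),\qquad Y=\sum_{i,j}r_ir_j\,G_{ij}.
$$

Since $\mathcal A$ is traceless, the right side equals

$$
\xi_0^2-m^2\xi_0\,\mathrm{tr}Y+\frac{m^4}2\big((\mathrm{tr}Y)^2-\mathrm{tr}Y^2\big)-\frac12\mathrm{tr}\mathcal A(y_0)^2-m^2\,\mathrm{Tr}(G\mathbf ARJR). \tag{3.1}
$$

From $r_i-r_j=(y_i-y_j)r_ir_j$ we obtain $RJR=R^2+m^{-1}[R,M]$. Multiplying by $G$ gives

$$
GRJR=GR^2+m^{-1}(GRM-R).
$$

The traces of this matrix and of its square are $\mathrm{tr}Y$ and $\mathrm{tr}Y^2$. In the square, the cross term has trace zero, while

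$$
\mathrm{Tr}\big((GRM-R)^2\big)=2\,\mathrm{Tr}R^2-2\,\mathrm{Tr}(GRMR)=\mathrm{Tr}\big(G[R,[R,M]]\big).
$$

Thus

$$
\mathrm{tr}Y=\mathrm{Tr}(GR^2),\qquad \mathrm{tr}Y^2=\mathrm{Tr}(GR^2GR^2)+m^{-2}\,\mathrm{Tr}\big(G[R,[R,M]]\big). \tag{3.2}
$$

Since $\Lambda M=-R^2$, we also have

$$
\frac{\Lambda\det M}{\det M}=-\mathrm{Tr}(GR^2),\qquad
\frac{\Lambda^2\det M}{\det M}=\big(\mathrm{Tr}\,GR^2\big)^2-\mathrm{Tr}(GR^2GR^2). \tag{3.3}
$$

The definition of $T$ gives

$$
\frac12\mathrm{tr}\mathcal A(y_0)^2=\sum_a\frac{g_a^2/4}{(y_0-e_a)^2}+m^2\,\mathcal V\log T . \tag{3.4}
$$

Substituting (3.2-3.4) into (3.1), we see that (2.10) is equivalent to

$$
\mathrm{Tr}\,G\Big(\mathbf ARJR+\frac12[R,[R,M]]\Big)=\Big(\mathcal V-\sum_ir_i^2\xi_i\partial_{\xi_i}\Big)\log\det M+2\sum_ir_i^2 . \tag{3.5}
$$

This follows from the matrix identity

$$
\Big(\mathcal V-\sum_ir_i^2\xi_i\partial_{\xi_i}\Big)M+\frac12(R^2M+MR^2)=\mathbf ARJR+\frac12[R,[R,M]]-\frac1m[\mathbf AR,M] \tag{3.6}
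$$

upon multiplying by $G$ and taking the trace. Indeed, the last commutator then drops out, and $\mathrm{Tr}R^2=2\sum r_i^2$.

We check (3.6) block by block. For $i\ne j$, both sides are equal to $m(r_i-r_j)^2/(2(y_i-y_j))$. For $i=j$, the identity reads

$$
(\mathcal V+r_i^2)\,\mathcal A(y_i)=r_i^2\,\mathcal A(y_0)-\frac{r_i}m\,[\mathcal A(y_0),\mathcal A(y_i)]. \tag{3.7}
$$

Compute the left side using (2.7). By the first identity in (2.14), the terms without commutators add up to $r_i^2\mathcal A(y_0)$. The commutator terms give the remaining term, because

$$
\sum_a\frac{A_a}{(y_0-e_a)(y_i-e_a)}=r_i\big(\mathcal A(y_i)-\mathcal A(y_0)\big).
$$

This establishes (2.10).

*The Flow (1.5) as a Schlesinger Deformation*

Consider the Fuchsian system $m\,\partial_y\Psi=-\mathcal A\Psi$, with $\mathcal A$ given by (2.4). We show that its monodromy is constant along (1.5).

Expand (2.3) as $x\to x'$, using $\Phi(\varepsilon)=\varepsilon^{-1}-\rho(z)+O(\varepsilon)$. This yields

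$$
(\partial_xU)\,U^{-1}=\frac{\partial_xw}{2w}+\begin{pmatrix}-\rho(z)&-\Phi(2x)\\ \Phi(-2x)&\rho(z)\end{pmatrix}.
$$

Since $\tilde v(x)=v(x)-m\Phi(2x)$, the matrix $\psi=w^{-1/2}U\Psi$ satisfies

$$
m\,\partial_x\psi=-\tilde V\psi,\qquad \tilde V=\begin{pmatrix}k&-\tilde v(x)\\ \tilde v(-x)&-k\end{pmatrix},\qquad k=\lambda+m\rho(z). \tag{3.8}
$$

We supplement this with the equation

$$
X\psi=B\psi,\qquad B=-\begin{pmatrix}0&\partial_z\tilde v(x)\\ \partial_z\tilde v(-x)&0\end{pmatrix}, \tag{3.9}
$$

where $X=4\pi im\,d/d\tau$ is taken at fixed $x$.

The compatibility condition for (3.8) and (3.9) is $X\tilde V+m\,\partial_xB+[\tilde V,B]=0$. Its off-diagonal entries vanish by the heat equation in (2.2) and $Xz=-2k$. Its diagonal entries are $\pm\big(Xk+\partial_z(\tilde v(x)\tilde v(-x))\big)$. These vanish by the first identity in (2.2), applied to $\tilde v$, and $Xk=-\tilde u'(z)$. So there is a joint fundamental solution $\psi$.

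Put $g=e^{2\pi iz\sigma_3}$. The matrices $\tilde V$ and $B$ have period $1$, and satisfy

$$
\tilde V(-x)=-\sigma_1\tilde V(x)\sigma_1,\qquad B(-x)=\sigma_1B(x)\sigma_1,
$$

$$
\tilde V(x+\tau)=g\tilde V(x)g^{-1},\qquad B(x+\tau)=g\big(B(x)+4\pi i(\tilde V(x)-k\sigma_3)\big)g^{-1}.
$$

It follows that the continuations $\psi(x+1)$, $\sigma_1\psi(-x)$ and $g^{-1}\psi(x+\tau)$ again solve (3.8) and (3.9). In the last case, differentiating $g^{-1}$ and the argument $x+\tau$ contributes $4\pi ik\sigma_3-4\pi i\tilde V$, which cancels the extra term in $B(x+\tau)$.

Each of these continuations is therefore $\psi$ times a matrix independent of $x$ and $\tau$. The matrix $U$ has the same multipliers $1$, $\sigma_1$ and $g$, and $w^{1/2}$ changes only by roots of unity. Every loop in the punctured $y$-sphere lifts to a path from $x$ to $\pm x$ plus a period. Hence the monodromy matrices of $\Psi$ do not depend on $\tau$.

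The differences of the local exponents of $\Psi$ are $\pm g_a/m$, $a=0,\dots,3$, which are not integers. For such a nonresonant Fuchsian system, constancy of the monodromy implies [9] that, after multiplying $\Psi$ on the left by a suitable matrix depending only on $\tau$,

$$
m\,\frac{\partial\Psi}{\partial\tau}\bigg|_y=\sum_{a=1}^3\frac{de_a}{d\tau}\,\frac{A_a}{y-e_a}\,\Psi .
$$

The compatibility of this equation with $m\,\partial_y\Psi=-\mathcal A\Psi$ is the restriction of (2.7) to the curve $e_a=e_a(\tau)$. The statement in (II) now follows from uniqueness for ordinary differential equations. This completes the proof.
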